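\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Frames of largest volume\\ with positive vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local orthonormal frame of a three-dimensional space form has positive
vorticity when it is space-like for the split bi-invariant metric on the frame
bundle. We prove that over a ball or a spherical shell $D$ its volume is at
most $\frac{\pi}{2}\sqrt{\vol D}$, with no boundary or homology condition, and
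we find all the extremal frames. In Euclidean space we obtain the screw-radial
maps with profile $c(r-\sin r\cos r)^{1/3}$. This corrects and strengthens a
theorem of Salvai, whose profile $c(r-\sin r)^{1/3}$ does not maximize volume.
We then show that a frame with positive vorticity over an arbitrary open
subset of $\R^3$ maximizes volume with fixed boundary if and only if its mean
curvature vanishes. Finally, we prove that no such frame exists over the whole
of $\R^3$.
\end{abstract}

\noindent\textsl{Keywords:} Calibration, frame vorticity, maximal submanifold,
split bi-invariant metric

\medskip

\noindent\textsl{Mathematics Subject Classification 2020:} 49Q20, 53C38, 53C42,
53C50

\section{Introduction}

This article deals with the orthonormal frame fields of a three-dimensional
space form that turn like a right-handed screw in every direction. They have a
natural volume, and we ask which of them make it largest.

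The classical tool for such questions is the method of calibrations of Harvey
and Lawson \cite{HL}, with which Gluck and Ziller \cite{GZ} found the best unit
vector fields on $S^3$. Its pseudo-Riemannian version, which detects maxima of
the volume, is due to Mealy \cite{Mealy}; see also \cite{Warren,HLsplit} and
the applications in \cite{KMW,GS}. Salvai \cite{Salvai} introduced the
vorticity of frame fields and applied the method to them.

We recall his setting. Let $M_\kappa$ be the three-dimensional space form of
curvature $\kappa=0,\pm1$ and write $C_v(w)=v\times w$. Let $b$ be a smooth
local section of the bundle $SO(M_\kappa)$ of positive orthonormal frames. For
a tangent vector $v$, define $v^b$ by $\nabla_vb=C_{v^b}\circ b$. The bundle
carries a metric of signature $(3,3)$, which induces on the section the
quadratic form
\begin{equation}\label{gb}
g_b(v,v)=\tfrac12\langle v^b,v\rangle
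\end{equation}
(see \cite[Proposition 11]{Salvai} and its proof). The section has
\emph{positive vorticity} if $g_b$ is positive definite, and then $\vol(b)$
denotes the volume of $g_b$.

For $\kappa=0$ the bundle is the group $G=\R^3\rtimes SO_3$. We write its
points as $(x,R)$ and define the $\R^3$-valued form $\omega$ by
$dR=C_\omega R$. The metric is the quadratic form $\frac12\,dx\cdot\omega$.
Space-like submanifolds will always be smooth and three-dimensional. Since the
kernels of $dx$ and $dR$ are null, both $x$ and $R$ restrict to immersions on
them. We orient them by means of $x$; as in \cite{HLsplit,KMW}, only
positively oriented submanifolds are compared.

\begin{definition}
Let $M$ be a space-like submanifold of $G$. A \textbf{competitor} of a compact
smooth domain $U\subset M$ is a compact space-like submanifold $V$ with
$\partial V=\partial U$ as oriented surfaces. We call $M$
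\textbf{homologically volume maximizing} if $\vol V\le\vol U$ for every $U$
and every competitor $V$ homologous to $U$, and \textbf{strictly volume
maximizing} if $\vol V<\vol U$ for every $U$ and every competitor $V\neq U$.
We call $M$ \textbf{maximal} if its mean curvature vanishes.
\end{definition}

The \emph{screw-radial map} with profile $l$ is
\[
\Phi_l(ru)=\bigl(l(r)u,\exp(rC_u)\bigr),\qquad |u|=1 .
\]
Let $\mathcal B_0=\{v\in\R^3\mid|v|<\pi\}$ and
$\mathcal B_k=\{v\in\R^3\mid 2k\pi<|v|<(2k+1)\pi\}$ for $k\ge1$. The main
result of \cite{Salvai}, Theorem 2 there, asserts that the submanifolds
$\Phi_l(\mathcal B_k)$ are homologically volume maximizing for
$l(r)=c(r-\sin r)^{1/3}$. We show in Proposition \ref{old} that this is false.
The following theorem provides the right profile, for which much more is true:
the boundary can be left free, and the result holds in the three space forms.
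We write $|D|$ for the Riemannian volume of $D\subset M_\kappa$.

\begin{theorem}\label{sharp}
Let $D\subset M_\kappa$ be a bounded open ball or spherical shell centered at
$o$, of outer radius at most $\pi$ if $\kappa=1$. Every section $b$ over $D$
with positive vorticity satisfies
\[
\vol(b)\le\frac{\pi}{2}\,|D|^{1/2}.
\]
Equality holds exactly for the sections constructed as follows. Parallel
transport a frame at $o$ along the radial geodesics, and at distance $s$ from
$o$ rotate it around the outward radial direction through the angle
$r\in[0,\pi)$ given by
\begin{equation}\label{angle}
r-\sin r\cos r=\pi\,\frac{|D\cap B(o,s)|}{|D|}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $c>0$ and $\ell(r)=c(r-\sin r\cos r)^{1/3}$. For each $k\ge0$,
$\Phi_\ell(\mathcal B_k)$ has the largest volume among all sections with
positive vorticity over its projection to $\R^3$. It is the only such section
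up to right multiplication by a constant rotation, and it is strictly volume
maximizing.
\end{corollary}

When the boundary is fixed, no symmetry is needed and the domain can be
arbitrary.

\begin{theorem}\label{all}
Let $M\subset G$ be a section with positive vorticity over an open subset of
$\R^3$. The following are equivalent:

\smallskip
\emph{a)} $M$ is maximal.

\emph{b)} $M$ is homologically volume maximizing.

\emph{c)} $M$ is strictly volume maximizing.
\end{theorem}

The closest earlier result that we know is due to Li \cite{Li}, who proved
that maximal graphs with acausal boundary in the flat space $\R^{n,m}$
uniquely maximize volume among space-like graphs. Here the ambient space is
curved and nothing is assumed about the boundary.

In \cite{Salvai} it is asked whether maximal submanifolds can project onto
$\R^3$. Global sections with positive vorticity do exist, for instance
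$\Phi_l(\mathcal B_0)$ with $l(r)=\tan(r/2)$. Nevertheless, for sections the
answer is negative.

\begin{theorem}\label{entire}
A nonempty maximal space-like submanifold of $G$ without boundary is neither
closed in $G$ nor complete. In particular, no section over $\R^3$ with
positive vorticity is maximal.
\end{theorem}

In Section \ref{Scal} we prove Theorem \ref{sharp} with an explicit
calibration. In Section \ref{Sint} we construct, on every maximal submanifold
of $G$, a positive supersolution of a Schr\"odinger operator. It is the main
tool for Theorems \ref{all} and \ref{entire}, which are proved in Sections
\ref{Smax} and \ref{Sent}. We consider these two theorems only in the
Euclidean case.

\section{A calibration and the proof of Theorem \ref{sharp}}\label{Scal}

We begin with the linear model of the calibration, a split analogue of the
two-point calibration of $\R^6$ (see \cite{DH}).

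\begin{lemma}\label{linear}
Endow $\R^6$ with the quadratic form $\sum_{i=0}^2(\xi_i^2-\eta_i^2)$. On any
space-like three-plane, oriented by $\xi_0\wedge\xi_1\wedge\xi_2$, one has
\[
\xi_0\wedge\xi_1\wedge\xi_2+\eta_0\wedge\eta_1\wedge\eta_2\ge\vol ,
\]
with equality exactly for the plane $\eta_0=\eta_1=\eta_2=0$.
\end{lemma}

\begin{proof}
The plane is the graph of a matrix $L$ with singular values
$1>s_1\ge s_2\ge s_3\ge0$, and
\[
\sqrt{\det(I-L^TL)}\le\sqrt{(1-s_1^2)(1-s_2^2)}\le1-s_1s_2\le1-s_1s_2s_3
\le1+\det L .
\]
Equality in the first three steps gives $s_3=0$, $s_1=s_2$ and $s_1s_2=0$.
\end{proof}

We describe $M_\kappa$ (minus the antipode of $o$, if $\kappa=1$) by the metric
$\lambda^2|dx|^2$, where $\lambda=(1+\kappa|x|^2/4)^{-1}>0$ and $o=0$. We
identify $(x,R)$ with the frame $\lambda^{-1}R$ at $x$. The conformal change of
the Levi-Civita connection gives
\[
v^b=\lambda^{-1}\bigl(b^*\omega(v)+\operatorname{grad}\log\lambda\times v\bigr),
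\]
with the Euclidean gradient and cross product. Hence the frames with constant
$R$ are parallel along the radial geodesics, and (\ref{gb}) is the pullback of
$g=\frac\lambda2\,dx\cdot\omega$.

We work over $D\setminus\{0\}$. Let $\rho=|x|$, $u=x/\rho$ and $m=R^{-1}u$.
Locally, complete $u$ to a positive orthonormal basis $\{u_1,u_2,u\}$, let
$m_j=R^{-1}u_j$ and define
\[
\alpha=du\cdot u_1+i\,du\cdot u_2,\qquad
\beta=dm\cdot m_1+i\,dm\cdot m_2,\qquad \vartheta=\omega\cdot u .
\]
The subscripts $1$ and $2$ on a complex form denote its real and imaginary
parts. From $du=\omega\times u+R\,dm$ we get
$\omega\cdot u_1=\beta_2-\alpha_2$ and $\omega\cdot u_2=\alpha_1-\beta_1$.
Therefore
\begin{equation}\label{gpolar}
g=\frac\lambda2\bigl(d\rho\,\vartheta+\rho\im(\bar\alpha\beta)\bigr).
\end{equation}
The two-forms
\[
A_u=\frac1{2i}\,\bar\alpha\wedge\alpha,\qquad
A_m=\frac1{2i}\,\bar\beta\wedge\beta,\qquad
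\mu=\frac1{2i}\,\bar\alpha\wedge\beta
\]
do not depend on the choice of $u_1,u_2$. The first two are the pullbacks of
the area form of $S^2$ by $u$ and $m$. Put $\gamma=du_1\cdot u_2$ and
$\gamma'=dm_1\cdot m_2$. Then $d\alpha=-i\gamma\wedge\alpha$ and
$d\beta=-i\gamma'\wedge\beta$, while $du_1=\omega\times u_1+R\,dm_1$ gives
$\gamma-\gamma'=\vartheta$. Thus
\begin{equation}\label{dmu}
d\mu=i\,\vartheta\wedge\mu .
\end{equation}

Let $r=r(\rho)\in(0,\pi)$ be given by (\ref{angle}). Differentiating that
equation,
\begin{equation}\label{rprime}
r'\sin^2r=2\pi^2\lambda^3\rho^2/|D| .
\end{equation}
We define
\[
\xi_0=dr+\vartheta,\quad \eta_0=dr-\vartheta,\quad
\xi=\beta-e^{-ir}\alpha,\quad \eta=\beta-e^{ir}\alpha,
\]
\[
\Theta=K\,(\xi_0\wedge\xi_1\wedge\xi_2+\eta_0\wedge\eta_1\wedge\eta_2),
\qquad K=\frac{|D|^{1/2}}{32\pi}.
\]

\begin{proposition}\label{calib}
The form $\Theta$ is globally defined and closed. More precisely,
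\begin{equation}\label{Theta}
\Theta=2K\,dr\wedge(A_u+A_m)-4K\,d(\sin r\,\re\mu).
\end{equation}
On every space-like three-plane, oriented by $dx$, one has $\Theta\ge\vol$,
with equality exactly for the plane $\eta_0=\eta=0$.
\end{proposition}

\begin{proof}
We have $\xi_1\wedge\xi_2=A_u+A_m-2\re(e^{ir}\mu)$ and
$\eta_1\wedge\eta_2=A_u+A_m-2\re(e^{-ir}\mu)$. Hence
\[
\Theta/K=2\,dr\wedge(A_u+A_m-2\cos r\,\re\mu)+4\sin r\;\vartheta\wedge\im\mu ,
\]
and (\ref{Theta}) follows from (\ref{dmu}). Next, (\ref{gpolar}) can be written
as
\[
g=\frac{\lambda}{8r'}\,(\xi_0^2-\eta_0^2)
+\frac{\lambda\rho}{8\sin r}\,(|\xi|^2-|\eta|^2),
\]
and by (\ref{rprime}),
$\bigl(\frac{\lambda}{8r'}\bigr)^{1/2}\frac{\lambda\rho}{8\sin r}=K$. So, in an
orthonormal coframe, $\Theta$ is the form of Lemma \ref{linear}.

It remains to compare the orientations. The space-like three-planes at a point
form a connected set, on which neither $\xi_0\wedge\xi_1\wedge\xi_2$ nor
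$dr\wedge A_u$ vanishes. On the plane $\eta_0=\eta=0$ the first form equals
$8\sin^2r$ times the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We pull back all forms by $b$. Let $\Sigma_r\subset D$ be a level sphere of
$r$. By (\ref{gpolar}), $\im(\bar\alpha\beta)>0$ on its nonzero tangent
vectors. Hence, for each real $t$, the form $\cos t\,\alpha+\sin t\,\beta$ is
injective on the tangent planes of $\Sigma_r$, and so
\[
\cos^2t\;A_u+2\sin t\cos t\,\re\mu+\sin^2t\;A_m
\]
vanishes nowhere on $\Sigma_r$. This form is positive for $t=0$, and therefore
for all $t$. The value $t=\pi/2$ shows that $m:\Sigma_r\to S^2$ is an
orientation preserving local diffeomorphism, hence a diffeomorphism. The
values $t=\pm\pi/4$ show that $2|\re\mu|\le A_u+A_m$. Consequently,
\[
\int_{\Sigma_r}A_u=\int_{\Sigma_r}A_m=4\pi,\qquad
\Bigl|\int_{\Sigma_r}\re\mu\Bigr|\le4\pi .
\]
By (\ref{Theta}) and Stokes' theorem,
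\[
\int_{\{\varepsilon\le r\le\pi-\varepsilon\}}\Theta
=16\pi K(\pi-2\varepsilon)
-4K\sin\varepsilon\Bigl(\int_{\Sigma_{\pi-\varepsilon}}\re\mu
-\int_{\Sigma_\varepsilon}\re\mu\Bigr).
\]
As $\varepsilon\to0$ this tends to $16\pi^2K=\frac\pi2|D|^{1/2}$, whatever $b$
is. Proposition \ref{calib} now gives the inequality, and shows that equality
holds if and only if $b$ is tangent to the distribution $\eta_0=\eta=0$.

The sections in the statement are $R=\exp(rC_u)Q$, with $Q\in SO_3$ constant.
For them $m=Q^{-1}u$, so $\beta=e^{ir}\alpha$. Also $\vartheta=dr$. This is
clear in the radial direction, and if $u$ turns with angular velocity
$w\perp u$ while $\rho$ is fixed, then $\omega=w-\exp(rC_u)w$ is orthogonal to
$u$. Thus these sections are integral manifolds of the distribution. They
foliate the bundle over the connected set $D\setminus\{0\}$, so there are no
other integral sections.

Finally, suppose that $D$ is a ball. Near zero, the cube roots of the two sides
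of (\ref{angle}) are odd analytic functions of $r$ and of $\rho$, with positive
derivatives. So $r/\rho$ is a positive analytic function of $\rho^2$. Hence
$\exp(rC_u)=\exp(\frac r\rho C_x)$ is smooth at the origin, where
$\omega=r'(0)\,dx$ and the vorticity is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $\Phi_\ell(\mathcal B_k)$ the angle $r-2k\pi$ satisfies (\ref{angle}), so
Theorem \ref{sharp} gives all but the last assertion. Small compactly supported
variations of a space-like section are space-like sections over the same set.
Hence $\Phi_\ell(\mathcal B_k)$ is maximal, and Theorem \ref{all}, which is
proved independently below, applies.
\end{proof}

We close the section by examining the profile in \cite{Salvai}.

\begin{proposition}\label{old}
Let $l_0(r)=c(r-\sin r)^{1/3}$. For no $k\ge0$ is $\Phi_{l_0}(\mathcal B_k)$
homologically volume maximizing. It has the same boundary as
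$\Phi_\ell(\mathcal B_k)$, and
\[
\vol\Phi_\ell(\mathcal B_k)=\frac{3\pi}8\,\vol\Phi_{l_0}(\mathcal B_k).
\]
\end{proposition}

\begin{proof}
By (\ref{gpolar}), $\Phi_l$ induces the metric
$\frac12(l'\,dr^2+l\sin r\,|du|^2)$. If $l,l'>0$ on
$[r_0,r_1]\subset(2k\pi,(2k+1)\pi)$, the corresponding compact shell has volume
\begin{equation}\label{radialvol}
\pi\sqrt{2/3}\int_{r_0}^{r_1}\sqrt{(l^3)'}\;\sin r\,dr .
\end{equation}
Fix $l(r_0)$ and $l(r_1)$. By the Cauchy--Schwarz inequality, (\ref{radialvol})
is largest exactly when $(l^3)'$ is a constant multiple of $\sin^2r$. This
fails for $(l_0^3)'=c^3(1-\cos r)$. Shells with the same end values are
homotopic relative to the boundary, which proves the first assertion.

The profiles $l_0$ and $\ell$ agree at the multiples of $\pi$. Over the whole
interval $(2k\pi,(2k+1)\pi)$, the integral in (\ref{radialvol}) equals
$\frac43\sqrt2\,c^{3/2}$ for $l_0$ and $\frac\pi2\sqrt2\,c^{3/2}$ for $\ell$.
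\end{proof}

\begin{remark}\rm
The gap in \cite{Salvai} lies in the equality case of Proposition 5 there. The
graph $\omega=L\,dx$ can be calibrated by the split special Lagrangian form
only if $L$ is symmetric (see \cite{Warren,KMW}), and that condition is
omitted. In fact, no section with positive vorticity satisfies it on an open
set. In Cartesian components it reads $\sum dx^i\wedge\omega^i=0$. Since
$d\omega^1=\omega^2\wedge\omega^3$ and cyclically, differentiation shows that
the principal $2\times2$ minors of $L$ add up to zero. This is impossible when
$L$ is positive definite.
\end{remark}

\section{The intrinsic geometry of maximal submanifolds}\label{Sint}

From now on $\kappa=0$. We use Study's classical description of $G$ by pairs of
quaternions. Endow $\mathbb H\times\mathbb H$ with the inner product
\[
\langle(q,p),(q',p')\rangle=\tfrac12\,(p\cdot q'+p'\cdot q),
\]
of signature $(4,4)$. Note that \emph{a vector with zero first component is
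null}. To $(x,R)\in G$, with $x\in\im\mathbb H$, we associate
\[
X=(q,p),\qquad\text{where}\quad |q|=1,\quad Ry=qy\bar q,\quad p=xq .
\]
It is defined up to sign, and ranges over $\{|q|=1,\ p\cdot q=0\}$. Since
$\omega=2\,dq\,\bar q$ and $(x\,dq)\cdot dq=0$, we have
$\langle dX,dX\rangle=dp\cdot dq=\frac12\,dx\cdot\omega$. So $X$ is locally an
isometric embedding of $G$. Its normal space is spanned by the null vectors
$X$ and $Y=(0,q)$, with $\langle X,Y\rangle=\frac12$.

Let $M$ be a space-like submanifold of $G$, with induced metric $g$ and
Laplacian $\Delta$. Subscripts on functions denote covariant derivatives in a
$g$-orthonormal frame, and repeated indices are summed. Put
\[
h_{ij}=q_i\cdot q_j,\qquad e=h_{ii},\qquad J=\sqrt{\det(h_{ij})},\qquad
\phi=J^{-1/2}.
\]
They do not depend on the sign of $q$, and $J>0$ because $q$ is an immersion.

\begin{proposition}\label{super}
If $M$ is maximal, then its Ricci curvature is positive and
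\begin{equation}\label{key}
\Delta X=-eX-6Y,\qquad\qquad \Delta\phi+e\phi\le0 .
\end{equation}
\end{proposition}

The proof is a Bochner computation for a Jacobian; compare \cite{Thorpe} for
the flat case. The precise constant in (\ref{kato}) below is essential for us.

\begin{proof}
Let $B$ be the second fundamental form of $M$ in $G$. Differentiating
$\langle X,X\rangle=0$ and $|q|=1$ twice, we get
$\langle X_{ij},X\rangle=-\delta_{ij}$ and
$\langle X_{ij},Y\rangle=-\frac12h_{ij}$. Hence
\[
X_{ij}=B_{ij}-h_{ij}X-2\delta_{ij}Y,
\]
whose trace is the first formula in (\ref{key}). The Gauss equation gives
\[
\Ric_{ij}=\langle\Delta X,X_{ij}\rangle-\langle X_{ik},X_{jk}\rangle
=e\,\delta_{ij}+h_{ij}-\langle B_{ik},B_{jk}\rangle .
\]
This is positive definite, since the normal bundle of $M$ in $G$ is negative
definite.

Write $q_{ij}=T_{ijk}\,q_k-h_{ij}\,q$. Then $T_{ijk}=T_{jik}$ and $T_{iik}=0$.
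Each vector $B_{ij}-T_{ijk}X_k$ has zero first component, so it is null. Thus
$\langle B_{ij},B_{ij}\rangle=-|T|^2$, and the scalar curvature is $4e+|T|^2$.
Differentiating $J=|\det(q,q_1,q_2,q_3)|$ we obtain $(\log J)_i=T_{ijj}$.

Modulo $q$, the Ricci identity $q_{iji}=(\Delta q)_j+\Ric_{jk}q_k$ reads
\[
T_{ijk,i}\,q_k+T_{ijk}T_{ikl}\,q_l-h_{ij}\,q_i=-e\,q_j+\Ric_{jk}\,q_k .
\]
We take the coefficient of $q_j$ and sum over $j$. With
$S_{ijk}=T_{ijk}-T_{ikj}$, this yields
\[
\Delta\log J=2e+|T|^2-T_{ijk}T_{ikj}=2e+\tfrac12|S|^2 .
\]
Now $S$ is skew in its last two indices, and
$(\log J)_j=\sum_{i\neq j}S_{iji}$, a sum of two terms. Therefore
\begin{equation}\label{kato}
\tfrac12|S|^2\ge\sum_j\sum_{i\neq j}S_{iji}^2\ge\tfrac12|\nabla\log J|^2 ,
\end{equation}
and $\Delta\phi/\phi=-\frac12\Delta\log J+\frac14|\nabla\log J|^2\le-e$.
\end{proof}

\section{Maximal sections maximize volume}\label{Smax}

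Theorem \ref{all} will follow from two propositions. The first compares
submanifolds with the same rotational part. The second shows that, after a
reparametrization, this is always the situation.

\begin{proposition}\label{compare}
Let $D$ be a compact three-manifold with boundary. Let $(x,R)$ and $(x',R)$ be
space-like immersions of $D$ in $G$, with the same $R$ and with $x=x'$ on
$\partial D$. Call $g$ and $g'$ the induced metrics. If the first immersion is
maximal and $x\not\equiv x'$, then $\vol_{g'}D<\vol_gD$.
\end{proposition}

\begin{proposition}\label{repar}
Let $D\subset\R^3$ be a compact connected smooth domain, and let
$R,R':D\to SO_3$ define sections with positive vorticity that agree on
$\partial D$. Then $R'\circ f=R$ for some diffeomorphism $f$ of $D$ which is
the identity on $\partial D$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{all}]
Clearly (c) implies (b), and (b) implies (a) by the first variation formula.
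Assume (a). Let $V\ne U$ be a competitor of $U\subset M$ and let $D=x(U)$. The
immersion $x|_V$ preserves orientation. So the number of preimages of a point
$y\notin\partial D$ is the winding number of $\partial D$ around $y$, which is
one inside $D$ and zero outside. As $x|_V$ is open on the interior of $V$, no
interior point is mapped to $\partial D$. Thus $V$ is a section over $D$.

By Proposition \ref{repar}, applied to each component of $D$, we can
parametrize $U$ by $(\operatorname{id},R)$ and $V$ by $(f,R)$. Then
$\vol V<\vol U$ by Proposition \ref{compare}.
\end{proof}

As in \cite{Li}, the proof of Proposition \ref{compare} uses a degree argument
to map one submanifold to the other, and bounds the Jacobian by the inequality
of the arithmetic and geometric means. We select the map by maximizing a
function, as in the Alexandrov--Bakelman--Pucci method (see \cite{Brendle}).
The weight $\phi$ compensates for the curvature of $G$.

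\begin{proof}[Proof of Proposition \ref{compare}]
Passing to a double covering of $D$ if necessary, we lift the immersions to
$X=(q,p)$ and $X'=(q,p')$. Let $e$ and $\phi$ be the functions associated with
$X$. Geodesics, their lengths and the exponential map refer to the pullback by
$q$ of the metric of $S^3$. Covariant derivatives refer to $g$, as before. For
$a,a'\in D$ define
\[
\tau(a,a')=2\langle X(a),X'(a')\rangle=p(a)\cdot q(a')+p'(a')\cdot q(a).
\]
Let $W=\{p\ne p'\}$, a nonempty open subset of the interior of $D$.

\medskip

\emph{Step 1: Existence of maxima.} Consider a unit speed geodesic in $D$ from
$a$ to $a'$, of length $\theta\le\pi$. Along it $\ddot q=-q$, and so
\[
\tau(a,a')=\sin\theta\,\bigl((p\cdot\dot q)(0)-(p'\cdot\dot q)(\theta)\bigr).
\]
The functions $p\cdot\dot q$ and $p'\cdot\dot q$ are increasing, since their
derivatives are $\dot p\cdot\dot q>0$ and $\dot p'\cdot\dot q>0$. They agree
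wherever the geodesic meets $\partial D$. Therefore
\begin{equation}\label{barrier}
\tau(a,a')\le0\quad\text{if the geodesic meets $\partial D$ or if $\theta=\pi$.}
\end{equation}
Let $\mathcal C\subset D\times D$ be the open set of pairs joined by a geodesic
of length $\theta\in[0,\pi)$ contained in the interior of $D$. Any sequence of
such geodesics subconverges in $D$. So by (\ref{barrier}) the set
$\mathcal C\cap\{\tau\ge\varepsilon\}$ is compact for every $\varepsilon>0$.

Let $a'\in W$. At the point $a'$, the function $\tau(\cdot,a')$ vanishes and
has differential $(p'-p)\cdot dq\ne0$. It follows that $\tau(\cdot,a')/\phi$
attains a positive maximum on the open set $\{a\mid(a,a')\in\mathcal C\}$.

\medskip

\emph{Step 2: The map.} Let $\Gamma$ be the set of $(a,a')\in\mathcal C$ such
that $\tau(a,a')>0$ and $a$ is a critical point of $\tau(\cdot,a')/\phi$. We
claim that $\Gamma$ is the graph of a smooth map $\Psi:a\mapsto a'$, defined
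on an open subset of $W$.

Fix an interior point $a$ and a $g$-orthonormal basis, which identifies $T_aD$
with $\R^3$. The vectors $E_i=X_i-(\phi_i/\phi)X$, evaluated at $a$, are
orthonormal and orthogonal to $X(a)$. The critical point condition is
$F(a')=0$, where $F:D\to\R^3$ has components $F_i=2\langle E_i,X'\rangle$.

Let $\epsilon_i$ be the first component of $E_i$. Define $s\in\R$ and
$w\in\R^3$, as functions of $a'$, by $q(a')=s\,q(a)+w_i\epsilon_i$. The vector
\begin{equation}\label{nullvec}
X'(a')-sX(a)-w_iE_i
\end{equation}
has zero first component, so it is null. This means that
\begin{equation}\label{wF}
w\cdot F=|w|^2-s\,\tau .
\end{equation}
If $a'=\exp_a(v)$ and the geodesic has length $\theta$, then
\[
w=\frac{\sin\theta}{\theta}\,v,\qquad
s=\cos\theta+\frac{\sin\theta}{\theta}\,(d\log\phi)_a(v).
\]
Let $O$ be the set of $v$ such that $\theta<\pi$, $s>0$ and the geodesic lies in
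the interior of $D$. It is a bounded, open, star-shaped neighborhood of $0$, and
$\exp_a$ extends continuously to its closure. At a point of $\partial O$ we
have $s\ge0$ and $0<\theta<\pi$, and either $s=0$ or the geodesic meets
$\partial D$. By (\ref{barrier}) and (\ref{wF}), $v\cdot F>0$ there. Hence
$F\circ\exp_a$ has Brouwer degree one on $O$.

The functions $y=w/s$ are gnomonic coordinates on $O$, with the same
orientation as $v$. Divide (\ref{nullvec}) by $s$ and differentiate with
respect to $a'$. The result still has zero first component, so it is null.
Since $X'$ is null and orthogonal to $dX'$, we get
\[
dy\cdot d(F/s)=|dy|^2+g'/s^2>0 .
\]
Thus $F/s$ has positive Jacobian with respect to $y$. So all zeros of
$F\circ\exp_a$ in $O$ are nondegenerate with index one, and there is exactly
one of them.

If $(a,a')\in\Gamma$, then $v\ne0$, and (\ref{wF}) gives $s>0$. So $v$ is that
unique zero. If $a\notin W$, the zero is $v=0$, and no such $a'$ exists. The
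claim now follows from the implicit function theorem.

\medskip

\emph{Step 3: The Jacobian.} Let $\Lambda$ be the set of points $a$ in the
domain of $\Psi$ at which $\sigma=\tau(\cdot,a')/\phi$, with $a'=\Psi(a)$ held
fixed, has negative semidefinite Hessian. By Step 1, $\Psi(\Lambda)\supset W$.

Let $a\in\Lambda$ and $Z_j=(X'\circ\Psi)_j(a)$. Differentiating the identity
$\langle d(X/\phi),X'\circ\Psi\rangle=0$, we find that
\[
P_{ij}:=\langle E_i,Z_j\rangle=-\tfrac12\,\phi\,\sigma_{ij}
\]
is a symmetric positive semidefinite matrix. Since $d\sigma=0$ and $\tau>0$ at
$a$, the two formulas in (\ref{key}) give
\[
\phi\,\Delta\sigma=\Delta\tau-\tau\,\frac{\Delta\phi}{\phi}
\ge\bigl(-e\tau-6\,q(a)\cdot q(a')\bigr)+e\tau .
\]
Hence $\operatorname{tr}P\le3\,q(a)\cdot q(a')<3$, and so
$\det P\le(\frac13\operatorname{tr}P)^3<1$.

The orthogonal complement of $E_1,E_2,E_3$ has signature $(1,4)$ and contains
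the nonzero null vector $X'(a')$. The vectors $Z_j-P_{ij}E_i$ lie in it and are
orthogonal to $X'(a')$, so they span a negative semidefinite subspace.
Therefore the matrix $(\langle Z_j,Z_k\rangle)$ of $\Psi^*g'$ is at most $P^2$.
So the Jacobian of $\Psi$ from $g$ to $g'$ is at most $\det P<1$ on $\Lambda$.
By the area formula, and since $\Lambda\subset W$,
\[
\vol_{g'}W\le\int_\Lambda\det P\;d\!\vol_g<\vol_gW .
\]
On $D\setminus W$ we have $p=p'$, hence $dp=dp'$ and $g=g'$ almost everywhere.
This finishes the proof.
\end{proof}

For Proposition \ref{repar} we need a continuation lemma. Let $D$ be as in that
proposition and let $N$ be a three-manifold without boundary. We call two
immersions $\chi,\chi':D\to N$ \emph{equivalent} if $\chi'\circ f=\chi$ for a
diffeomorphism $f$ of $D$ which is the identity on $\partial D$. Such an $f$ is
unique, because the set where two of them agree is nonempty, closed and open.

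\begin{lemma}\label{cont}
Let $\chi_t,\chi'_t:D\to N$, $0\le t\le1$, be smooth families of immersions with
$\chi_t=\chi'_t$ on $\partial D$. If $\chi_0$ and $\chi'_0$ are equivalent, then
so are $\chi_t$ and $\chi'_t$ for all $t$, through diffeomorphisms $f_t$ that
depend smoothly on $t$.
\end{lemma}

\begin{proof}
Extend $\chi'_t$ to a family of immersions of an open neighborhood $D^+$ of
$D$. Then $(t,a)\mapsto(t,\chi'_t(a))$ is a local diffeomorphism from
$[0,1]\times D^+$ to $[0,1]\times N$. For $a\in D$, let $(t,f_t(a))$ be the lift
of the path $(t,\chi_t(a))$ starting at $(0,f_0(a))$. Let $I$ be the set of $t$
such that all these lifts exist on $[0,t]$. It is open, by compactness of $D$.
For $t\in I$, the maps $f_t:D\to D^+$ form a smooth family of immersions fixing
the points of $\partial D$.

The number of preimages under $f_t$ of a point of $D^+\setminus\partial D$ is
locally constant in $t$. So it is one inside $D$ and zero outside. Since $f_t$
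is open on the interior of $D$, it sends no interior point to $\partial D$.
Thus $f_t$ is a diffeomorphism of $D$. In particular, the lifts stay in the
compact set $D$, which implies that $I$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repar}]
Let $b,b':D\to G$ be the two sections. Let $\Pi$ be a map from a neighborhood
of their images to a three-manifold, such that $\ker d\Pi$ is null. Then
$\Pi\circ b$ and $\Pi\circ b'$ are immersions that agree on $\partial D$. We
call $\Pi$ \emph{good} if they are equivalent. By Lemma \ref{cont}, this
property is preserved along smooth families of such maps.

Fix a unit vector $n$. For $t\ge0$, the differential of $x+tRn$ has null
kernel, namely $dx=-t\,\omega\times Rn$. This map is good for $t=0$, hence for
all $t$. For small $\varepsilon>0$, the map
\[
\Bigl(\frac{Rn+\varepsilon x}{|Rn+\varepsilon x|},\;
x\cdot Rn+\frac\varepsilon2|x|^2\Bigr)\in S^2\times\R
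\]
is the composition of $Rn+\varepsilon x$ with the open embedding
$y\mapsto\bigl(y/|y|,(|y|^2-1)/2\varepsilon\bigr)$, so it is good too. The family
extends smoothly to $\varepsilon=0$ as
\[
\Pi_n(x,R)=(Rn,\;x\cdot Rn).
\]
The kernel of $d\Pi_n$ is given by $\omega\times Rn=0$ and $dx\cdot Rn=0$, and is
again null. Therefore $\Pi_n$ is good.

Let $f_n$ be the corresponding diffeomorphism. Since $(R'\circ f_n)\,n=Rn$, we
have
\[
R'\circ f_n=R\exp(\psi_nC_n),\qquad \psi_n:D\to\R/2\pi\mathbb Z,\qquad
\psi_n|_{\partial D}=0 .
\]
The integrals of $d\psi_n$ along loops, and along arcs with endpoints in
$\partial D$, belong to $2\pi\mathbb Z$. By Lemma \ref{cont} they vary
continuously as $n$ moves along a smooth path, so they do not depend on $n$. On
the other hand, $\Pi_{-n}=-\Pi_n$ implies that $f_{-n}=f_n$ and
$\psi_{-n}=-\psi_n$. Hence these integrals vanish, and $\psi_n$ lifts to a real
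function $\psi$ that is zero on $\partial D$.

We claim that $R_t=R\exp(t\psi C_n)$ is an immersion for $0\le t\le1$. As
$R_tn=Rn$, it suffices to consider vectors $v\ne0$ with $d(Rn)(v)=0$. For them
$dR(v)=k\,RC_n$ with $k\in\R$, and the angular velocity of $R_t$ along $v$ is
$(k+t\,d\psi(v))Rn$. Differentiating $x\cdot Rn=f_n\cdot Rn$ along $v$, we see
that $v\cdot Rn$ and $df_n(v)\cdot Rn$ are the same number $\zeta$. Since $b$
and $b'\circ f_n$ are space-like,
\[
k\,\zeta>0\qquad\text{and}\qquad(k+d\psi(v))\,\zeta>0 .
\]
So $k+t\,d\psi(v)\ne0$ for $0\le t\le1$, as claimed.

Lemma \ref{cont}, applied to the constant family $R$ and to $R_t$, shows that
$R$ is equivalent to $R_1=R'\circ f_n$, and hence to $R'$.
\end{proof}

\section{Nonexistence of global maximal sections}\label{Sent}

Like Cheng and Yau \cite{CY} in Minkowski space, we exhaust the submanifold by
means of the extrinsic squared distance.

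\begin{lemma}\label{proper}
Let $X=(q,p):\R^3\to\mathbb H\times\mathbb H$ be a lift of a global section with
positive vorticity. Then $z=-2\langle X,X(0)\rangle$ is nonnegative and proper.
\end{lemma}

\begin{proof}
Let $R$ be the rotational part of the section. For each $y\in\R^3$, the map
$a\mapsto a+R(a)y$ is an immersion, as we saw in the previous proof. It is at
bounded distance from the identity, so it is proper. Hence it is a
diffeomorphism of $\R^3$.

Fix $a'\in\R^3$ and let
\[
z_{a'}(a)=-2\langle X(a),X(a')\rangle
=(a-a')\cdot\im\bigl(q(a)\overline{q(a')}\bigr).
\]
This is the square norm of $X(a)-X(a')$, so it is positive for $a\ne a'$ close
to $a'$. Suppose that it vanishes at some $a\ne a'$.

If $R(a)\ne R(a')$, then $a-a'$ is orthogonal to the axis of $R(a)R(a')^{-1}$.
So $a-a'=(R(a')-R(a))y$ for some $y$, which contradicts the injectivity shown
above. If $R(a)=R(a')$, the derivative of $z_{a'}$ at $a$ in the direction
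$v=a-a'$ is $\pm g(v,v)\ne0$. Then the zeros of $z_{a'}$ near $a$ form a
surface, and as $R$ is locally injective, some of them fall under the first
case. Therefore $z_{a'}>0$ on the connected set $\R^3\setminus\{a'\}$.

In particular $z=z_0=-p\cdot q(0)\ge0$. Also, for all $a$ and all $|a'|\le1$,
\[
p(a)\cdot q(a')\le-p(a')\cdot q(a)\le1 .
\]
These points $q(a')$ cover a closed ball in $S^3$ centered at $q(0)$, of some
radius $\delta\in(0,\pi/2)$. If $p^\perp$ is the component of $p(a)$ orthogonal
to $q(0)$, it follows that $-z(a)\cos\delta+|p^\perp|\sin\delta\le1$. Hence
$|a|=|p(a)|\le z(a)+(1+z(a))/\sin\delta$, and $z$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
Let $M$ be a connected maximal submanifold without boundary. Suppose first that
it is closed in $G$. Then $x|_M$ is a proper local diffeomorphism, so $M$ is a
global section. Let $z$ be as in Lemma \ref{proper}, and let $o\in M$ be the
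point over the origin. By (\ref{key}),
\[
\Delta z=-ez+6\,q\cdot q(0)\le6 .
\]
Given $L>0$, put $w=L-z$. The function $w/\phi$ attains a positive maximum. At
the maximum point, by (\ref{key}),
\[
-6\le\Delta w\le w\,\frac{\Delta\phi}\phi\le-ew .
\]
Since $e\ge3J^{2/3}=3\phi^{-4/3}$, we have $1/\phi\le(2/w)^{3/4}$ at that point.
As $w\le L$,
\[
\frac{L}{\phi(o)}\le\max\frac w\phi\le2^{3/4}L^{1/4},
\]
which is absurd for large $L$.

Suppose now that $M$ is complete, and let $z$ be the squared intrinsic distance
to a point $o$. The Ricci curvature is positive, by Proposition \ref{super}. So
by Calabi's form of the Laplacian comparison theorem \cite{Calabi}, at each point
and for each $\varepsilon>0$, $z$ has a smooth upper support function with
Laplacian at most $6+\varepsilon$. Using it in place of $z$ at the maximum point
and letting $\varepsilon\to0$, we reach the same contradiction.
\end{proof}

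\end{document}
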